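\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ord}[1]{\langle #1\rangle^{\mathrm{ord}}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\begin{document}

\title[Tropical descendant invariants with line constraints]{A short proof of the recursions for tropical descendant invariants with line constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N10, 14N35, 14T90}
\keywords{Tropical enumerative geometry, descendant invariants, topological recursion}

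\begin{abstract}
Blomme and Markwig found a recursion for the rational tropical descendant invariants $\ang{\psi^kL}_d$ of the plane. We give a shorter proof, with no auxiliary lines and no cross-ratio constraint. We drop one point constraint, list the unbounded edges of the resulting one-parameter family by a monotonicity argument, and compute the degree of $\psi$ on this family in two ways. The recursion follows by subtraction. One of the two computations is a recursion in its own right, which also gives the initial values. We then deduce the recursion for $\ang{\psi L,\psi L}_d$ from the ordinary WDVV equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Mikhalkin's work \cite{Mik05}, many counts of algebraic curves have been obtained by first identifying them with counts of tropical curves and then solving a combinatorial problem. This note is about the combinatorial problem for rational descendant invariants of the plane.

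Let $\ang{\psi^{k_1}\Xi_1,\dots,\psi^{k_m}\Xi_m}_d$ be the number of rational tropical curves of degree $d$ whose $i$-th marking carries the condition $\psi^{k_i}$ and lies on $\Xi_i$, a point $P$ or a tropical line $L$. Simple point constraints are left out of the notation. By the correspondence theorem of A.~Gross \cite{Gro18} and Mandel--Ruddat \cite{MR20}, this is a descendant log Gromov--Witten invariant of $\PP^2$. Curves of this kind also occur in M.~Gross's work on mirror symmetry for $\PP^2$ \cite{Gro10}.

When all $\psi$-classes sit at points, the invariants were computed by Markwig--Rau \cite{MR09}; see also \cite{BGM12,Rau16}. Gauss \cite{Gau15} allowed one $\psi$-class of power one on a line. Blomme and Markwig \cite{BM22} gave recursions in the following two cases, and we reprove both.
\begin{enumerate}
\item The invariants $\ang{\psi^kL}_d$ for arbitrary $k$. This is their main result \cite[Theorem 5.3]{BM22}, and Theorem \ref{thm-main} below. One normalization in its statement has to be corrected, see Remark \ref{rem-norm}.
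\item The invariants $\ang{\psi L,\psi L}_d$. This is \cite[Theorem 6.1]{BM22}, and Theorem \ref{thm-two} below.
\end{enumerate}

The proof of (1) in \cite{BM22}, the only one we know of, adds two markings on auxiliary lines and compares two fibres of a map to $\M_{0,4}$. This gives seven contributions from reducible curves and two correction terms. The correction terms require a special position of $L$, a distinction of five kinds of slopes, an analysis of where the auxiliary markings can lie, new determinant computations and an identity of Stirling numbers.

We add no marking. We remove one point constraint and obtain a one-parameter family $Y$. The degree of $\psi$ on $Y$ can be read from the unbounded edges of $Y$ once two leaves of the curve are chosen, and it does not depend on that choice. Choosing first two ends, and then an end and a marked point, we read two formulas from a single table. Eliminating the degree of $\psi$ gives the recursion. The unbounded edges are found from one chain of inequalities, for any generic $L$, and their weights are multiplicities already known from problems with point constraints. No result of \cite{BM22} is used.

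Several ideas come from earlier work. Measuring $\psi$ by edge lengths and splitting along contracted edges are the basis of Rau's tropical topological recursion \cite{Rau16}. Gauss \cite{Gau15} applied this to $\psi L$ and saw that a marking running along an end of $L$ is weighted like a point constraint. Strings come from Gathmann--Markwig \cite{GM08}, and the way we follow them recalls the broken lines of \cite{Gro10}. The shapes in Lemma \ref{lem-rays}(E) were found in \cite[Lemma 5.1]{BM22}. Comparing two expressions of a degree on a one-parameter family is classical, see \cite{CH98}. What we add is the short proof of Lemma \ref{lem-rays}, the use of ends as reference leaves together with Lemma \ref{lem-fork}, the resulting relations \eqref{eq-A} and \eqref{eq-B}, and the comparison for two lines in Proposition \ref{prop-compare}.

Sections \ref{sec-moduli} and \ref{sec-inv} recall the moduli spaces and the invariants. Section \ref{sec-one} proves the main recursion. Section \ref{sec-two} treats two lines.

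\section{Rational tropical curves and their moduli spaces}\label{sec-moduli}

\subsection{Curves and constraints}
Put $u_1=(0,-1)$, $u_2=(-1,0)$, $u_3=(1,1)$. Any two of these form a basis of $\ZZ^2$, and every permutation of them is induced by $GL_2(\ZZ)$. A \emph{curve of degree $d$} is a metric tree $\Gamma$ with a balanced map $h:\Gamma\to\RR^2$, affine with slope in $\ZZ^2$ on each edge. Its unbounded edges, or \emph{leaves}, are $d$ \emph{ends} of each slope $u_j$ and some contracted \emph{markings}. A vertex is \emph{marked} if it is adjacent to a marking. We use the same letter for a marking, its vertex and its image.

Curves with $N$ labelled leaves form a balanced fan $\RR^2\times\M_{0,N}$ \cite{GKM09}. The position of one vertex and the lengths $\ell_e$ of the bounded edges are lattice coordinates on each cone. We divide all weights by $(d!)^3$, which amounts to forgetting the labels of the ends and dividing by automorphisms. For a marking $Q$, the maximal cones of $\psi_Q^k$ have weight one. They consist of the curves in which $Q$ has valency $k+3$, counting the marking, and all other vertices are trivalent \cite{KM09,MR09}.

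We impose that markings lie on points or tropical lines, always in generic position, and use the intersection theory of \cite{AR10}. The following facts are in \cite[\S3 and Lemma 5.1]{MR09} and \cite[\S1.3]{Rau16}. The support of the resulting cycle is the set of curves in $\psi_Q^k$ that satisfy the constraints. The interior of each maximal cell lies in the interior of a maximal cone. There the constraints are given by an integer linear map $\Phi$ of full rank, with two components for a point and one for a line, and the weight of the cell is the index of the image lattice of $\Phi$. In dimension zero the weight is $|\det\Phi|$, and the total weight does not depend on the position of the constraints.

\subsection{One-parameter families}
Suppose that the cycle is one-dimensional, and call it $Y$. A \emph{ray} is an unbounded edge of $Y$. On a ray, a dot denotes the derivative along the primitive outward vector multiplied by the weight. Thus every integer linear form $\lambda$ on the cone satisfies
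\begin{equation}\label{eq-det}
|\dot\lambda|=|\det(\Phi,\lambda)|.
\end{equation}
Fix any marking $Q$. A leaf is \emph{behind} a bounded edge $e$ if $e$ separates it from $Q$.

\begin{lem}[cf.\ {\cite[\S5.2]{Rau16}}]\label{lem-psi}
For any two distinct leaves $a,b$ other than $Q$,
\[
\deg(\psi_Q\cdot Y)=\sum_{\text{rays}}\ \sum_{e\,:\ a,b\text{ behind }e}\dot\ell_e .
\]
\end{lem}

\begin{proof}
Let $g_{ab}$ be the total length of the edges with $a$ and $b$ behind them. The right-hand side is $\deg(g_{ab}\cdot Y)$, because each bounded edge of $Y$ contributes opposite slopes at its two vertices. The function
\[
2(g_{ab}-g_{ac})=\dist(Q,b)+\dist(a,c)-\dist(Q,c)-\dist(a,b)
\]
is linear on the ambient space of $\M_{0,N}$, so this degree does not depend on $a,b$. By definition \cite[\S2]{MR09}, $\psi_Q$ is the divisor of $\sum_e\ell_e\binom{j(e)}{2}/\binom{N-1}{2}$, where $j(e)$ is the number of leaves behind $e$. This function is the average of the $g_{ab}$.
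\end{proof}

\section{The enumerative invariants}\label{sec-inv}

\subsection{Descendant invariants}
The number of curves of degree $d$ through $3d-1$ points is $N_d$. For $X=P$ or $X=L$, the invariant $\ang{\psi^kX}_d$ counts curves in $\psi_Q^k$ with $Q\in X$ that pass through $3d-2-k$, respectively $3d-1-k$, further points. It is zero if $k$ or the number of points is negative. A curve counted by $\ang{\psi^kP}_d$ has multiplicity
\begin{equation}\label{eq-mult}
|\det\Phi|=\prod_{V\text{ unmarked}}m_V,
\end{equation}
where $m_V$ is the absolute determinant of two of the slopes at $V$ (\cite[\S9]{MR09}, extending \cite[Proposition 3.8]{GM08}).

\subsection{Relative invariants}
Let $1\le w\le d$. A curve \emph{of type $(d,w)$} has $d$ ends of slope $u_2$, $d$ of slope $u_3$, $d-w$ of slope $u_1$, and one distinguished end of slope $wu_1$. We use the following relative invariants, which do not depend on the generic constraints \cite{GM07}.
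\begin{itemize}
\item $N_d(w)$ counts such curves through $3d-w$ points, with multiplicity $\prod m_V$.
\item $\widetilde N_d(w)$ counts those through $3d-w-1$ points whose distinguished end lies on a given vertical line, with multiplicity $\frac1w\prod m_V$.
\end{itemize}
For instance $N_d(1)=dN_d$, $\widetilde N_d(1)=N_d$, $N_2(2)=2$ and $\widetilde N_2(2)=1$.

\begin{defi}
Fix $d$ and $k$ with $n=3d-2-k\ge0$. A \emph{pattern} consists of integers $r,l\ge0$ and an unordered family of $S\ge0$ pairs $(d_i,w_i)$ with $1\le w_i\le d_i$, of which $s$ are called \emph{fixed} and $S-s$ \emph{free}, such that
\begin{equation}\label{eq-pattern}
2r+l+s=k+2,\qquad \sum d_i=d-r,\qquad \sum w_i=l-r.
\end{equation}
For a free pair put $k_i=3d_i-w_i$ and $\widehat N=N$. For a fixed pair put $k_i=3d_i-w_i-1$ and $\widehat N=\widetilde N$. Then $\sum k_i=n$. Let $\sigma$ be the number of permutations of the indices that preserve the pairs and their kind. With $0^0=1$, the \emph{weight} of the pattern is
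\[
\mu=\frac{r^{S-s}}{(r!)^2\,l!}\,\frac1\sigma\binom{n}{k_1,\dots,k_S}\prod_{i=1}^S w_i\widehat N_{d_i}(w_i).
\]
\end{defi}

For $n\ge1$ the further conditions $S,l\ge1$ and $s+r\le l\le d$ listed in \cite{BM22} hold automatically.

\begin{rem}\label{rem-norm}
In \cite[Definition 3.5]{BM22} the factor $\frac1w$ is left out of $\widetilde N_d(w)$, while the recursion there still has a factor $w_i$ for each fixed pair. Read literally, this counts the weight of a fixed end twice and gives wrong values, see Example \ref{ex-cubic}. The recursion holds with the usual normalization adopted here. Equivalently, one may keep the definition of \cite{BM22} and omit $w_i$ for the fixed pairs.
\end{rem}

\section{The recursion for \texorpdfstring{$\ang{\psi^kL}$}{one line}}\label{sec-one}

Let $k\ge0$ and $X=L$ or $P$. Removing one simple point constraint from the problem $\ang{\psi^kX}_d$ gives a one-dimensional cycle $Y=Y_d(\psi^kX)$, with
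\[
\deg(\psi_Q\cdot Y)=\ang{\psi^{k+1}X}_d .
\]

\subsection{The rays of the family}
Along a ray each vertex $V$ has a constant velocity $\dot V\in\RR^2$. It is \emph{at rest} if $\dot V=0$. The only marked vertex that can move is $Q$. Since the ray is unbounded, $\dot\ell_e\ge0$ for all $e$.

\begin{lem}\label{lem-rays}
Every ray of $Y$ is of one of the following kinds (Figure \ref{fig}).
\begin{itemize}
\item[(N)] A \emph{node}: one contracted edge grows and nothing else changes.
\item[(F)] A \emph{fork}: only one vertex moves. It is unmarked and carries two ends.
\item[(E)] An \emph{escape}: $X=L$ and $Q$ runs along the end of $L$ of some slope $u=u_j$. Each non-contracted edge at $Q$ is an end of slope $u$, or leads in direction $-u$ to a vertex at rest, or begins an \emph{arm}. An arm is a path from $Q$ to an end along which $\det(u,\text{slope})$ is constant and equal to $\pm1$. Its inner vertices have velocity $\dot Q$, and their third edges lead in direction $-u$ to vertices at rest. No other vertex moves.
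\end{itemize}
\end{lem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.75,c/.style={draw,circle,fill=white,inner sep=1.5pt}]
\draw[thick] (-1,1)--(1,1) (0,0)--(0,0.85) (0,1.15)--(0,2);
\node at (1.4,1) {$\Gamma_1$}; \node at (0,2.4) {$\Gamma_2$};
\node at (0,-1.5) {(N)};
\begin{scope}[xshift=4.5cm]
\draw[thick] (-1,0.7)--(0,0.7)--(0,-0.3) (0,0.7)--(1.5,2.2);
\fill (1.5,2.2) circle (2pt);
\draw[->] (-0.15,0.55)--(-0.65,0.05);
\node at (0.2,-1.5) {(F)};
\end{scope}
\begin{scope}[xshift=10.5cm]
\draw[thick] (-2.4,1.1)--(-1.1,1.1)--(0,0)--(1.8,1.8);
\draw[thick] (-1.1,1.1)--(-1.1,2.5) (0,0)--(0,2.5);
\foreach \x in {-0.08,0,0.08} \draw[thick] (\x,0)--(\x,-0.9);
\node[c] at (-1.1,2.5) {$\Gamma_1$}; \node[c] at (0,2.5) {$\Gamma_2$};
\fill (0,0) circle (3pt); \node at (-0.55,-0.1) {$Q$};
\draw[->] (0.6,0)--(0.6,-0.7);
\node at (0,-1.5) {(E)};
\end{scope}
\end{tikzpicture}
\caption{A node (the contracted edge lies over the crossing), a fork, and an escape with two arms, one of which is a single end.}\label{fig}
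\end{figure}

\begin{proof}
Since $\Phi$ has full rank, a curve on the ray has, up to scale, only one deformation respecting the constraints. If it has a contracted bounded edge, stretching that edge is the deformation, and we get (N). Assume there is none, so that some vertex moves. If an unmarked vertex is \emph{flat}, meaning that its three edges are parallel, sliding it is the deformation. The edges ahead of it cannot shrink, so they are ends. One end cannot balance two edges, and we get (F). Assume now that no unmarked vertex is flat.

A \emph{string} is a path between two ends that avoids the marked vertices. Suppose there is one, with slopes $m_0,\dots,m_p$ and vertices $V_1,\dots,V_p$. Displace each $V_i$ by the vector $\delta_i$ with $\det(\delta_i,m_{i-1})=\det(\delta_i,m_i)=1$. This is a deformation, as $\delta_i$ is parallel to the third edge at $V_i$ and $\delta_{i+1}-\delta_i$ to $m_i$. It moves the two ends of the string off their lines, and no other end. So the string is unique, only its vertices move, and their third edges lead to vertices at rest.

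Suppose there is no string. Let $K$ consist of the moving vertices, the edges between them and the ends they carry. An edge from a vertex at rest to a moving vertex $V$ is parallel to $\dot V$. Hence every vertex of $K$ other than $Q$ has valency at least two in $K$. Each component of $K\setminus Q$ contains at most one end, so it is a path from $Q$ to an end. In particular $Q$ moves.

In both cases we have paths $m_0,V_1,m_1,\dots,V_p,m_p$ that finish with an end, and whose third edges come from vertices at rest. Balancing and $\dot\ell_e\ge0$ give
\[
m_i-m_{i-1}\in\RR_{>0}\,\dot V_i,\qquad \dot V_{i+1}-\dot V_i\in\RR_{\ge0}\,m_i .
\]
Let $\xi=\pm\det(u_j,\cdot)$ satisfy $\xi(m_0)\ge0$ and $\xi(\dot V_1)\ge0$. By induction the $\xi(\dot V_i)$ do not decrease, and we have a chain of integers
\begin{equation}\label{eq-chain}
0\le\xi(m_0)\le\xi(m_1)\le\dots\le\xi(m_p)\le1,
\end{equation}
in which $\xi(m_{i-1})<\xi(m_i)$ exactly when $\xi(\dot V_i)>0$.

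For a string take $u_j=-m_0$. As $V_1$ is not flat, we can choose the sign so that $\xi(\dot V_1)>0$. Then the $\xi(m_i)$ increase strictly, so $p=1$. This is (F).

For a path from $Q$ let $u_j=u$ be the direction of $\dot Q$, and choose the sign so that $\xi(m_0)\ge0$. Then $\xi(\dot V_1)$ is a non-negative multiple of $\xi(m_0)$. If $\xi(m_0)=0$, the vertex $V_1$ would be flat, so the path is just an end of slope $u$. Otherwise \eqref{eq-chain} gives $\xi(m_i)=1$ and $\xi(\dot V_i)=0$ for all $i$. The edges of the path therefore keep their lengths, and the path is an arm. The edges from $Q$ to vertices at rest point in direction $-u$. This is (E).
\end{proof}

\subsection{Counting the rays}
The \emph{speed} of a node or a fork is $\dot\ell_e$, where $e$ is its growing edge. The speed of an escape is the number $c$ with $\dot Q=cu$. We put $L\cdot L=P$ and $P\cdot L=0$.

\begin{lem}\label{lem-node}
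The contracted edge of a node cuts the curve into $\Gamma_1$ and $\Gamma_2\ni Q$, of degrees $d_1,d_2\ge1$. Fix these degrees and the set of $n_1$ points on $\Gamma_1$. The total speed of such nodes is
\begin{align*}
\alpha&=d_1N_{d_1}\big(d_2\ang{\psi^kX}_{d_2}+\ang{\psi^{k-1}(X\cdot L)}_{d_2}\big)&&\text{if }n_1=3d_1-1,\\
\beta&=N_{d_1}\ang{\psi^{k-1}X}_{d_2}&&\text{if }n_1=3d_1-2,
\end{align*}
and zero otherwise.
\end{lem}

\begin{proof}
Both parts are balanced. A part of degree zero would map two markings with disjoint constraints to the same point, so $d_1,d_2\ge1$. The cut creates unconstrained markings $z_i$ on $\Gamma_i$. Let $Z_i$ be the push-forward to $\RR^2$, by the position of $z_i$, of the cycle of curves $\Gamma_i$ satisfying their constraints. The nodes correspond to pairs with $z_1=z_2$. By \eqref{eq-det}, the speed is the absolute determinant of this equation together with the constraints. So the total speed is the intersection number $Z_1\cdot Z_2$.

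If $n_1=3d_1-1$, then $Z_1$ is the sum of the curves counted by $N_{d_1}$. On $\Gamma_2$, the marking $z_2$ either runs along a curve counted by $\ang{\psi^kX}_{d_2}$, or sits at the vertex $Q$, where it uses up one power of $\psi$. In the second case it sweeps out $L$ with weight $\ang{\psi^{k-1}P}_{d_2}$ if $X=L$, and does not move if $X=P$. B\'ezout's theorem gives $\alpha$.

If $n_1=3d_1-2$, then $Z_1=N_{d_1}\RR^2$ and there are finitely many curves $\Gamma_2$. Since $z_2$ cannot slide, it sits at $Q$, and we get $\beta$. For other values of $n_1$ the curves $\Gamma_1$ do not exist or form a cycle of dimension more than two, so $Z_1=0$.
\end{proof}

In the next two lemmas $X=L$, and there are $n=3d-2-k$ points.

\begin{lem}\label{lem-escape}
Fix $u=u_j$. Every escape in direction $u$ has a pattern, whose pairs correspond to its growing edges. The $i$-th of these edges has weight $w_i$. Behind it lie $k_i$ points, $d_i-w_i$ ends of slope $u$, and $d_i$ ends of each other slope. The escapes with a given pattern have total speed $\mu$, and
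\begin{equation}\label{eq-total}
\sum_{\text{patterns}}\mu=\ang{\psi^kP}_d .
\end{equation}
\end{lem}

\begin{proof}
By symmetry let $u=u_1$. Apply \eqref{eq-det} to the height of $Q$. It shows that the speed is the multiplicity of the curve in $\ang{\psi^kP}_d$, for a point $P$ far down on $L$. Hence the speed is $\prod m_V$ by \eqref{eq-mult}, and the speeds add up to $\ang{\psi^kP}_d$.

By balancing at $Q$, the same number $r$ of arms go left and right. Let $l$ be the number of ends of slope $u$ at $Q$. Cut the growing edges and prolong them downwards. This gives curves $\Gamma_1,\dots,\Gamma_S$ at rest, each of some type $(d_i,w_i)$ by balancing. Call a pair fixed if $\Gamma_i$ is attached to $Q$, and free if it is attached to an inner vertex of an arm. Counting the edges at $Q$ and the ends of slopes $u_3$ and $u_1$ gives \eqref{eq-pattern}. For a fixed pair, the distinguished end lies on the vertical line $D$ that contains the bottom end of $L$. So by genericity every $\Gamma_i$ meets at most $k_i$ points, and equality holds since $\sum k_i=n$.

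Conversely, take a pattern. Number its pairs, the left arms, the right arms and the $l$ ends. Distribute the points and choose curves $\Gamma_i$ counted by $\widehat N_{d_i}(w_i)$. The distinguished end of each free $\Gamma_i$ lies on one side of $D$. Assign it to one of the $r$ arms on that side, which makes $r^{S-s}$ choices in all. For each low enough position of $Q$ these data determine exactly one curve: each arm meets the ends assigned to it in order of their distance from $D$, and balancing determines its slopes. The curve is balanced at $Q$ because $l=r+\sum w_i$.

In $\prod m_V$, each $\Gamma_i$ contributes $w_i$ times its own multiplicity. For a free pair the factor $w_i$ comes from the vertex on the arm, and for a fixed pair from the definition of $\widetilde N$. Dividing by the $(r!)^2\,l!\,\sigma$ numberings gives $\mu$.
\end{proof}

\begin{lem}\label{lem-fork}
The forks whose two ends have slopes $u_1$ and $u_2$ have total speed
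\[
\ang{\psi^kL}_d-2\sum_{\text{patterns}}r\mu .
\]
\end{lem}

\begin{proof}
We compute $\ang{\psi^kL}_d$ by putting the missing point $P_0$ far away, near the half-line spanned by $2u_1+u_2$. By Lemma \ref{lem-rays}, the curves of $Y$ stay within a bounded distance of the three lines $\RR u_j$, except for the ends at the moving vertices of rays. Such an end, of slope $m$ at a vertex $V$, sweeps out a translate of the cone spanned by $m$ and $\dot V$. By \eqref{eq-det} it contributes $|\det(m,\dot V)|$ if that cone contains $2u_1+u_2$, and nothing otherwise.

The contributing ends are the end of slope $u_1$ of each fork in the statement, the $r$ arm ends of slope $u_2$ of each escape in direction $u_1$, and the $r$ arm ends of slope $u_1$ of each escape in direction $u_2$. Each contributes the speed of its ray.
\end{proof}

\subsection{The recursive formula}
All sums over $d_1+d_2=d$ are taken over $d_1,d_2\ge1$.

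\begin{theo}[Blomme--Markwig]\label{thm-main}
Let $k\ge1$ and $n=3d-2-k\ge1$. Then
\[
\boxed{\begin{aligned}
\ang{\psi^kL}_d={}&\sum_{d_1+d_2=d}\bigg[-\binom{n-1}{3d_1-1}d_1^3N_{d_1}\big(d_2\ang{\psi^kL}_{d_2}+\ang{\psi^{k-1}P}_{d_2}\big)\\
&\quad+\binom{n-1}{3d_1-2}d_1^2N_{d_1}\big(d_2^2\ang{\psi^kL}_{d_2}+2d_2\ang{\psi^{k-1}P}_{d_2}-\ang{\psi^{k-1}L}_{d_2}\big)\\
&\quad+\binom{n-1}{3d_1-3}d_1N_{d_1}\big(d_2\ang{\psi^{k-1}L}_{d_2}+\ang{\psi^{k-2}P}_{d_2}\big)\bigg]\\
&+3\sum_{\text{patterns}}\mu\,\bigg(\frac dn\sum_{i=1}^S\frac{k_id_i}{w_i}-\sum_{i=1}^S\frac{d_i^2}{w_i}\bigg).
\end{aligned}}
\]
\end{theo}

\begin{rem}
This is the factorized form of \cite[Theorem 5.3]{BM22}. The two hypotheses are implicit there: the formula divides by the number of points $n$, and for $k=0$ it fails already in degree one.
\end{rem}

\begin{proof}
We apply Lemma \ref{lem-psi} to $Y_d(\psi^kL)$. The table lists the growing edges $e$ and what lies behind them.
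\[
\begin{array}{l|c|c|c|c}
\text{ray}&\dot\ell_e/\text{speed}&\text{ends of slope }u_1&\text{ends of slope }u_2&\text{points}\\ \hline
\text{node}&1&d_1&d_1&n_1\\
\text{fork with slopes }u_1,u_2&1&1&1&0\\
\text{escape in direction }u_1&1/w_i&d_i-w_i&d_i&k_i\\
\text{escape in direction }u_2&1/w_i&d_i&d_i-w_i&k_i\\
\text{escape in direction }u_3&1/w_i&d_i&d_i&k_i
\end{array}
\]
The other forks have no point behind $e$ and lack one of the slopes $u_1,u_2$, so they will not contribute.

\medskip\noindent\textbf{Step 1, two ends.}
Sum Lemma \ref{lem-psi} over the $d^2$ pairs formed by an end $a$ of slope $u_1$ and an end $b$ of slope $u_2$. In the last three rows, a pattern contributes
\[
\mu\sum_i\frac{3d_i^2-2d_iw_i}{w_i}=\mu\Big(3\sum_i\frac{d_i^2}{w_i}-2d+2r\Big).
\]
The terms $2r\mu$ cancel against those of Lemma \ref{lem-fork}. With Lemma \ref{lem-node} and \eqref{eq-total} we get
\begin{equation}\label{eq-A}
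\begin{aligned}
d^2\ang{\psi^{k+1}L}_d={}&\ang{\psi^kL}_d-2d\ang{\psi^kP}_d+3\sum_{\text{patterns}}\mu\sum_i\frac{d_i^2}{w_i}\\
&+\sum_{d_1+d_2=d}d_1^2\bigg[\binom{n}{3d_1-1}\alpha+\binom{n}{3d_1-2}\beta\bigg].
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 2, an end and a point.}
Let $b$ be the marking at the first point, and sum over the $d$ ends $a$ of slope $u_1$. For a given pattern, a fraction $k_i/n$ of the distributions of the points put $b$ behind the $i$-th edge. So the pattern contributes
\[
\mu\sum_i\frac{k_i}{n}\,\frac{3d_i-w_i}{w_i}=\mu\Big(\frac3n\sum_i\frac{k_id_i}{w_i}-1\Big),
\]
and we get
\begin{equation}\label{eq-B}
\begin{aligned}
d\ang{\psi^{k+1}L}_d={}&-\ang{\psi^kP}_d+\frac3n\sum_{\text{patterns}}\mu\sum_i\frac{k_id_i}{w_i}\\
&+\sum_{d_1+d_2=d}d_1\bigg[\binom{n-1}{3d_1-2}\alpha+\binom{n-1}{3d_1-3}\beta\bigg].
\end{aligned}
\end{equation}
The family $Y_d(\psi^{k-1}P)$ also has $n$ points, and it has no escapes. For it the same sum gives
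\begin{equation}\label{eq-C}
d\ang{\psi^kP}_d=\sum_{d_1+d_2=d}d_1N_{d_1}\bigg[\binom{n-1}{3d_1-2}d_1d_2\ang{\psi^{k-1}P}_{d_2}+\binom{n-1}{3d_1-3}\ang{\psi^{k-2}P}_{d_2}\bigg].
\end{equation}

\medskip\noindent\textbf{Last step.}
Subtract \eqref{eq-A} from $d$ times \eqref{eq-B}, and use $\binom nj=\binom{n-1}{j}+\binom{n-1}{j-1}$. Writing $C$ for the last line of the boxed formula, we find
\[
\ang{\psi^kL}_d=d\ang{\psi^kP}_d+C+\sum_{d_1+d_2=d}\Big[-\tbinom{n-1}{3d_1-1}d_1^2\alpha+\tbinom{n-1}{3d_1-2}(d_1d_2\alpha-d_1^2\beta)+\tbinom{n-1}{3d_1-3}d_1d_2\beta\Big].
\]
Inserting \eqref{eq-C} and the values of $\alpha$ and $\beta$ for $X=L$ gives the theorem.
\end{proof}

\subsection{Computations in low degree}
Step 1 only needs $k\ge0$ and $n\ge0$. Starting from $\ang{L}_d=dN_d$, equations \eqref{eq-A} and \eqref{eq-total} therefore compute every $\ang{\psi^kL}_d$ from the relative invariants. This includes $k=3d-2$ and $k=3d-1$, which Theorem \ref{thm-main} needs as initial values.

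\begin{expl}
For $k=0,1,2,\dots$, equation \eqref{eq-A} gives the values $1,2,0$ in degree one and $2,4,\frac92,\frac52,\frac12,0$ in degree two. They agree with the values listed in \cite{BM22}.
\end{expl}

\begin{expl}\label{ex-cubic}
Take $d=3$ and $k=4$. The sum over $d_1+d_2=3$ equals $\frac{15}2$. There are three patterns: one fixed pair $(2,2)$; a free and a fixed pair $(1,1)$; three fixed pairs $(1,1)$. Their weights are $\frac13,\frac12,\frac16$, and the factors multiplying them are $1,1,0$. Hence $\ang{\psi^4L}_3=\frac{15}2+\frac52=10$. With $\widetilde N_2(2)=2$, as in \cite[Definition 3.5]{BM22}, the formula would return $11$.
\end{expl}

\section{The recursion for \texorpdfstring{$\ang{\psi L,\psi L}$}{two lines}}\label{sec-two}

Let $\ord{\cdots}_d$ denote the ordinary genus zero descendant invariants of $\PP^2$, again with simple points left out. For lists of insertions $A$ and $B$ put
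\[
\{A\mid B\}=\sum\ord{A,\gamma,\dots}_{d'}\,\ord{\gamma^\vee,B,\dots}_{d-d'}.
\]
The sum is over $0\le d'\le d$, over $(\gamma,\gamma^\vee)=(1,P),(L,L),(P,1)$, and over the distributions of all remaining insertions. We use the topological recursion relation $\ord{\tau_1(L),P,P,\dots}_d=\{L\mid P,P\}$ and the WDVV equation $\{x,y\mid z,t\}=\{x,z\mid y,t\}$; see \cite{KM98} and \cite[Chapter 26]{Hor03}.

Put $T=\tau_1(L)+3\tau_0(P)$. In degree $d\ge1$, when the dots contain no $\psi$-class, the string and divisor equations read
\begin{equation}\label{eq-rules}
\ord{1,T,\dots}_d=\ord{L,\dots}_d,\qquad \ord{L,T,\dots}_d=d\ord{T,\dots}_d+\ord{P,\dots}_d .
\end{equation}
The tropical invariants obey the same rules with $\psi L$ in place of $T$. Indeed, as in Lemma \ref{lem-node}, the extra marking lies either on an edge or at the vertex carrying the $\psi$-class. Invariants without $\psi$-classes agree in the two theories \cite{Mik05}.

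\begin{prop}\label{prop-compare}
For $d\ge1$ we have $\ang{\psi L}_d=\ord{T}_d$ and $\ang{\psi L,\psi L}_d=\ord{T,T}_d-3\delta_{d,1}$.
\end{prop}

The first identity is essentially Gauss's \cite{Gau15}.

\begin{proof}
For $d=1$ both tropical numbers are $2$, the second because $\psi_1\psi_2$ has degree $2$ on $\M_{0,5}$ \cite{KM09}. The space $\overline M_{0,2}(\PP^2,1)$ is the blow-up of $\PP^2\times\PP^2$ along the diagonal, with $\psi_1=-\psi_2=h_2-h_1$ in terms of the hyperplane classes. This gives $\ord{T}_1=2$ and $\ord{T,T}_1=5$.

Let $d\ge2$. We use Lemma \ref{lem-psi} with $a,b$ the markings at two of the points. On $Y_d(\psi^0L)$ the nodes contribute $\{L\mid P,P\}=\ord{\tau_1(L)}_d$ by Lemma \ref{lem-node}, and the forks contribute nothing. The escapes have $r=0$ and $l=s=1$, so they contribute $3N_d$. This proves the first identity.

For the second, take the family of curves through $3d-3$ points, with a marking $Q\in L$ without $\psi$-class, and a marking $Q'$ with a $\psi$-class on a second line $L'$. The degree of $\psi_Q$ on it is $\ang{\psi L,\psi L}_d$.

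Consider first the rays with a contracted edge, and cut it as in Lemma \ref{lem-node}. Both parts have positive degree, since a part with only $Q$ and $Q'$ would be a trivalent vertex. For the part without $Q'$, the cycle $Z_i$ is zero, a sum of curves with ends of slopes $u_j$, or a multiple of $\RR^2$. By B\'ezout's theorem, these rays contribute the tropical version of $\{L\mid P,P\}$, with $\psi L$ among the remaining insertions. By \eqref{eq-rules} and the first identity this is the ordinary version with $T$, whose terms with a factor of degree zero vanish. So the contribution is $\ord{\tau_1(L),T}_d$.

On any other ray, forget $Q$. If $Q$ and $Q'$ share a vertex, it lies at $L\cap L'$ and we get a fork of $Y_d(\psi^0P)$, which contributes nothing. Otherwise we get curves of $Y_d(\psi L')$. If these vary, they eventually run along a fork or an escape, and an escape with $k=1$ and $d\ge2$ has $r=0$, $l=2$, $s=1$. In both cases a single vertex moves, and it carries two ends. The generic line $L$ eventually meets these curves in a constant finite set that avoids the two ends. So $Q$ is at rest, and again the ray contributes nothing.

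There remain the rays on which $Q$ runs off along an end of a constant curve. Each contributes the speed of $Q$. They are the only rays on which $Q$ moves, so as in Lemma \ref{lem-escape} their speeds add up to $\ang{\psi L}_d$ for each end of $L$. The total is $\ord{\tau_1(L),T}_d+3\ord{T}_d=\ord{T,T}_d$.
\end{proof}

\begin{theo}[Blomme--Markwig]\label{thm-two}
Put $M_d=d\ang{\psi L}_d+N_d$. For $d\ge2$,
\[
\boxed{\begin{aligned}
\ang{\psi L,\psi L}_d={}&\sum_{d_1+d_2=d}\bigg[-\binom{3d-4}{3d_1-1}d_1^3N_{d_1}\big(d_2\ang{\psi L,\psi L}_{d_2}+2\ang{\psi L}_{d_2}\big)\\
&\quad+2\bigg(\binom{3d-4}{3d_1-1}-\binom{3d-4}{3d_1-2}\bigg)d_1^2N_{d_1}M_{d_2}\\
&\quad+\binom{3d-4}{3d_1-2}d_1d_2\big(M_{d_1}M_{d_2}+2N_{d_1}M_{d_2}+N_{d_1}N_{d_2}\big)\bigg]\\
&-3(d-1)^3N_{d-1}.
\end{aligned}}
\]
\end{theo}

\begin{proof}
Expand $\{L,L\mid T,T\}=\{L,T\mid L,T\}$ with $3d-4$ further points. The only non-zero factor of degree zero is $\ord{L,L,1}_0=1$, which yields $\ord{T,T}_d$ on the left. In degree $e\ge1$, the string and divisor equations give
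\begin{gather*}
\ord{L,T,T}_e=e\ord{T,T}_e+2\ang{\psi L}_e,\qquad \ord{1,T,T}_e=2M_e,\\
\ord{L,T,1}_e=e^2N_e,\qquad \ord{L,T,L}_e=e(M_e+N_e),\qquad \ord{L,T,P}_e=M_e .
\end{gather*}
Since $\binom{3d-4}{3d_1-2}$ is symmetric in $d_1$ and $d_2$, we obtain the boxed formula for $\ord{T,T}$ without its last line. Now apply Proposition \ref{prop-compare}. The discrepancy $3$ in the summand $d_2=1$ produces the last line.
\end{proof}

\begin{expl}
From $\ang{\psi L,\psi L}_1=2$ and $\ang{\psi L}_1=2$, $\ang{\psi L}_2=4$, the formula gives $17$ and $302$ in degrees two and three, as in \cite{BM22}.
\end{expl}

\end{document}
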